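\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Testing Markov Random Fields at Any Temperature}
\author{Claude}
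\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many observations are needed to decide whether data come from a given
Ising model or from another one at distance $r$. For models of bounded width with $k$
parameters on a regular graph, the answer is $\sqrt{k}/r^2$ at every temperature, up
to a logarithmic factor that is present only for very dense graphs. This is the square
root, in $k$, of the cost of learning the model. We obtain the same rate for comparing
two unknown fields of bounded degree, and show that it fails when the width is
unrestricted.
\end{abstract}

\section{Introduction}

Markov random fields are standard models for textures, spin systems and networks of
interacting agents. Fitting one with $k$ parameters takes of the order of $k$
observations. Often a model only has to be checked, against a reference or against a
second data set. For multinomials and product measures, checking is much cheaper than
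fitting: about $\sqrt k$ observations suffice. For Ising models the problem was
formulated by \citet{DDK}, whose general upper and lower bounds differ by a polynomial
factor. The difficulty lies at low temperature, where correlations do not decay and
several phases may coexist. In this paper we close the gap for models of bounded width.

\subsection{Setting and hypothesis testing problem}

Let $G$ be a graph on $\{1,\dots,n\}$ with edge set $E\neq\emptyset$. Vertex $i$ has
neighborhood $\cN_i$ and degree $d_i$. We write
\[
d=\max_i d_i\ ,\qquad k=n+|E|\ .
\]
For $x\in\{\pm1\}^n$, let $\phi(x)\in\{\pm1\}^k$ list the spins $x_i$ and the products
$x_ix_j$, $ij\in E$. The Ising model with parameter $\theta\in\R^k$ is the law
$P_\theta(x)\propto\exp\ip{\theta,\phi(x)}$. We denote by $\fI(G,\lambda)$ the class of
models of \emph{width} at most $\lambda$, meaning that
\[
|\theta_i|+\sum_{j\in\cN_i}|\theta_{ij}|\le\lambda\quad\text{for all } i\ .
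\]
This is the usual assumption in structure learning \citep{KM}. The number $\lambda$ is
fixed but arbitrary, so the class contains critical and low-temperature models, with
couplings of either sign.

We observe $m$ independent draws from an unknown $Q\in\fI(G,\lambda)$. Given a
reference model $P\in\fI(G,\lambda)$ and $r\in(0,1]$, the \emph{identity testing}
problem is
\[
\mathcal H_0:\ Q=P\qquad\text{versus}\qquad \mathcal H_1:\ J(P,Q)\ge r^2\ ,
\]
where $J(P,Q)=\KL(P\|Q)+\KL(Q\|P)$ is the divergence used by \citet{DDK}. Pinsker's
inequality gives $J\ge4\TV^2$. Our upper bounds are proved for $J$ and our lower bounds
for total variation, so all of them also hold for the alternative $\TV(P,Q)\ge r$.

\subsection{Tests and minimax risk}

The risk of a (possibly randomized) test $f$ against a set $\mathfrak Q$ of
alternatives is
\[
R(f)=P^{\otimes m}\{f=1\}+\sup_{Q\in\mathfrak Q}Q^{\otimes m}\{f=0\}\ ,
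\]
and the minimax risk is $\inf_fR(f)$. The \emph{sample complexity} $m^*(G,\lambda,r)$
is the least $m$ such that, for every $P\in\fI(G,\lambda)$, the minimax risk against
$\mathcal H_1$ is below $1/2$. We first state what our results give in two cases.

\subsection{Example: testing a field on a lattice}

In texture analysis the graph is known. A typical choice is a discrete torus in which
each pixel is joined to those in a surrounding window. This graph is regular.

\begin{cor}\label{cor:regular}
There are a numerical constant $c>0$ and a constant $C$ depending only on $\lambda$
such that, for every $d$-regular graph $G$ and every $r\le c(1\wedge\lambda)$,
\[
c\,\frac{\sqrt{nd}}{r^2}\ \le\ m^*(G,\lambda,r)\ \le\
C\Big(\frac{\sqrt{nd}}{r^2}+d\log n\Big)\ .
\]
In particular, $m^*\asymp\sqrt{nd}/r^2$ whenever $d\le n/\log^2n$.
\end{cor}

On the square lattice, for instance, of the order of $\sqrt n/r^2$ images are necessary
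and sufficient, whether the reference is a critical ferromagnet or a spin glass. The
best bound we know of that covers all temperatures comes from learning the model, and is
$n/r^2$ in total variation \citep{DMR}.

\subsection{Example: testing without knowing the graph}

In the main setting of \citet{DDK}, the graph of $Q$ is unknown. This amounts to taking
for $G$ the complete graph $K_n$.

\begin{cor}\label{cor:complete}
With $c$ and $C$ as above, for every $r\le c(1\wedge\lambda)$,
\[
c\,\frac{n}{r^2}\ \le\ m^*(K_n,\lambda,r)\ \le\ C\Big(\frac n{r^2}+n\log n\Big)\ .
\]
\end{cor}

When the degree is at most $d$ and the couplings are at most $\beta$, the general test
of \citet{DDK} takes $\tilde O(n^2d^2\beta^2/r^4)$ observations, plus a term for the
external fields. This is $\tilde O(n^2/r^4)$ when $d\beta$ is of constant order. They
prove a lower bound of order $n/r^2$, and attain that dependence on $n$ for forests.
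Corollary~\ref{cor:complete} shows that the lower bound gives the correct rate, up to a
logarithm, for all models of bounded width and any degree.

\subsection{More related work}

The rate $\sqrt k/r^2$ is classical for multinomials \citep{Pan}. It was obtained for
product measures by \citet{CDKS} and \citet{DP}. The former paper extends it to balanced
Bayesian networks of known structure, where the law factors into normalized conditional
distributions. An undirected model has no such factorization in local terms. For Ising
models, concentration inequalities improve on the general test at high temperature
\citep{GLP}, and \citet{BBCSV} show that identity testing can be computationally hard
when the width is large. We are not aware of an earlier test that uses $o(k)$
observations for all models of bounded width.

Our method comes from \citet{ABLV}, who detect a patch of a Gaussian Markov random field
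in white noise. They regress each variable on its neighbors, following the
pseudo-likelihood of \citet{Bes75}. The regression residuals remain nearly uncorrelated
however strongly the field itself is correlated, and this gives a test that is valid on
the whole parameter space. Its cost grows as the square root of the number of
parameters, and a Rademacher prior on the interactions shows this to be optimal. We carry
both halves of that argument over to discrete fields.

Several other ingredients are borrowed. Variance bounds for conditionally centered spins
appear in \citet{Cha} and \citet{DDDK}, and the weights $x_ie^{-x_ih_i}$ in
\citet{VMLC}. Identity \eqref{eq:J} below is used by \citet{SW} and \citet{DDK}. Inner
products of independent estimates are common in high-dimensional testing \citep{CQ}.
Conditioning on the complement of an independent set is the coding method of
\citet{Bes74}, and harmonic numbers serve to debias logarithms in \citet{Gra}.

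\subsection{Contribution and content}

In the Gaussian setting, a regression statistic alone is optimal. At low temperature it
misses alternatives whose parameters barely move but whose phases change weight. Our new
step is to pair the regression estimate with empirical moments from an independent
sample, so that the product estimates $J$ itself.

Section~\ref{sec:prelim} explains this idea and recalls the second moment bound.
Section~\ref{sec:known} treats a known reference model. Section~\ref{sec:unknown} treats
the two-sample problem, for fields of bounded degree with interactions of any order.
Section~\ref{sec:unbounded} shows that the width cannot be left unrestricted.
Section~\ref{sec:discussion} lists what remains open, and Section~\ref{sec:proofs}
contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some background on binary Markov random fields}

The \emph{local fields} $h_i$ of a positive law on $\{\pm1\}^n$ are defined by
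\[
\P\{X_i=x_i\mid X_{-i}=x_{-i}\}=\frac{e^{x_ih_i(x)}}{2\cosh h_i(x)}\ ,
\]
where $h_i$ does not depend on $x_i$. Let $\fM(G,\lambda)$ be the class of laws for
which each $h_i$ depends only on $x_{\cN_i}$ and $|h_i|\le\lambda$. For an Ising model,
$h_i=\theta_i+\sum_j\theta_{ij}x_j$, so $\fI(G,\lambda)\subset\fM(G,\lambda)$. Each value
of a spin has conditional probability at least $p_\lambda=(1+e^{2\lambda})^{-1}$. Hence,
for any $f\ge0$ and any $j$,
\begin{equation}\label{eq:fe}
\E\max_{x_j=\pm1}f\le p_\lambda^{-1}\,\E f\ .
\end{equation}
We write $\partial_jf$ for half the difference between the values of $f$ at $x_j=1$ and
at $x_j=-1$. The Euclidean norm is $|\cdot|$.

For $P=P_{\theta^0}$ and $Q=P_\theta$, the normalizing constants cancel in $J$, and
\begin{equation}\label{eq:J}
J(P,Q)=\ip{\theta-\theta^0,\ \E_Q\phi-\E_P\phi}\ .
\end{equation}
Neither factor can be estimated well from $\sqrt k$ observations. However, their errors
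are small in complementary senses. At any temperature, a pseudo-likelihood estimate of
the first factor has a covariance of \emph{operator norm} $O(1/m)$. An empirical estimate
of the second has a covariance of \emph{trace} $O(k/m)$, although its operator norm may
be of the same order. If the two errors are independent, their inner product has variance
$O(k/m^2)$. The tests below make this heuristic rigorous. The main obstacle is the bias
of the first estimate, which is summed over $k$ coordinates.

\subsection{A general minimax lower bound}

We use the standard second moment bound \citep{Ing}. It follows from the
Cauchy--Schwarz inequality applied to the likelihood ratio of the mixture.

\begin{prp}\label{prp:second}
Let $q,q'$ be the densities with respect to $P$ of two independent draws from a prior on
$\mathfrak Q$. The Bayes risk, and hence the minimax risk, is at least
$1-\frac12\big(\E[(\E_Pqq')^m]-1\big)^{1/2}$.
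\end{prp}

\section{Known reference model}\label{sec:known}

\subsection{Lower bound}

\begin{thm}\label{thm:lower}
There is a numerical constant $c>0$ with the following property. Let $r\le c$ satisfy
$20r(d+1)\le\lambda\sqrt k$, and let $P$ be uniform. If $m\le c\sqrt k/r^2$, then the
minimax risk against $\{Q\in\fI(G,\lambda):\TV(P,Q)\ge r\}$ is at least $1/2$.
\end{thm}

The prior gives every parameter an independent random sign. The condition on $d$ only
ensures that the resulting models have width at most $\lambda$.

\subsection{Upper bound: a bilinear pseudo-likelihood test}\label{sec:test}

Let $h_i^0$ be the local fields of $P$. Define the regressors and the scores
\[
F_i(x)=\big(\sqrt{d_i+1},\ (x_j)_{j\in\cN_i}\big)\in\R^{d_i+1}\ ,\qquad
s_i(x)=\big(x_i-\tanh h_i^0(x)\big)\cosh^2h_i^0(x)\ .
\]
The score is scaled so that its conditional mean under $Q$ is, to first order, the
difference between the local fields of $Q$ and $P$.

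Split $2m$ observations into $X^1,\dots,X^m$ and $Y^1,\dots,Y^m$, and simulate
independent draws $Z^1,\dots,Z^m$ from $P$. Put
$\hat\bS_i=\frac1m\sum_aF_i(X^a)F_i(X^a)^\top$. Call this matrix \emph{regular} if
$\hat\bS_i\succeq\frac{c_0}2\bI$, where $c_0=c_0(\lambda)$ is given by
Lemma~\ref{lem:design}. Let $\bM_i=\hat\bS_i^{-1}$ if it is regular, and $\bM_i=0$
otherwise. The first half of the data gives the least-squares estimates
\[
\hat\delta_i=\bM_i\,\frac1m\sum_{a=1}^ms_i(X^a)F_i(X^a)\ .
\]
The second half gives $\hat b_i=\frac1m\sum_a\psi_i(Y^a,Z^a)$, where
\[
\psi_i(y,z)=\tfrac12(y_i-z_i)\big(F_i(y)+F_i(z)\big)+s_i(y)F_i(y)\ .
\]
The first term of $\psi_i$ estimates the moment difference in \eqref{eq:J}. The second
adds a nonnegative amount to the signal, which will absorb the bias of $\hat\delta_i$.
With $W_{ia}=F_i(X^a)^\top\bM_i\hat b_i$, our statistic is
\[
T=\sum_i\ip{\hat\delta_i,\hat b_i}=\frac1m\sum_{i,a}s_i(X^a)W_{ia}\ .
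\]
The test rejects when at least one of the following holds:
\begin{equation}\label{eq:test}
T\ge\frac{r^2}4\ ,\qquad\sum_i|\hat b_i|^2>\frac{Kk}m\ ,\qquad
\max_{i,a}|W_{ia}|>\tau\ .
\end{equation}

\begin{thm}\label{thm:upper}
There are constants $K,\tau,C_1>0$, depending only on $\lambda$, such that for every
graph $G$, every $P\in\fI(G,\lambda)$ and every $r\in(0,1]$, the test \eqref{eq:test}
has risk at most $1/10$ against $\mathcal H_1$ as soon as
\begin{equation}\label{eq:m}
m\ge C_1\Big(\frac{\sqrt k}{r^2}+d\log n\Big)\ .
\end{equation}
\end{thm}

This matches Theorem~\ref{thm:lower} up to a constant when $d\log n\le\sqrt k/r^2$.

\begin{rem}
Given $Z^1,\dots,Z^m$, the test runs in polynomial time. Simulating from $P$ may be
expensive at low temperature, but it uses no observations.
\end{rem}

\section{Unknown reference model}\label{sec:unknown}

Now $P$ and $Q$ are both unknown elements of $\fM(G,\lambda)$, and we observe $2m$ draws
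from each. We test $P=Q$ against $J(P,Q)\ge r^2$. The risk is the largest type I error
plus the largest type II error. Interactions may be of any order, and constants may
depend on $d$.

\subsection{Lower bound}

Revealing $P$ can only help, and $k\ge n$. Under the conditions of
Theorem~\ref{thm:lower}, of the order of $\sqrt n/r^2$ observations are therefore
necessary.

\subsection{Upper bound: a test based on local counts}

For a vertex $i$ and a configuration $\omega\in\{\pm1\}^{\cN_i}$, let $N^\pm_{i,\omega}$
count the observations in a sample with $x_{\cN_i}=\omega$ and $x_i=\pm1$. With
$H(j)=\sum_{l=1}^j1/l$ and $H(0)=0$, estimate the local field by
\[
\hat h_i(\omega)=\tfrac12\big(H(N^+_{i,\omega})-H(N^-_{i,\omega})\big)\ .
\]
Let $\hat h^P$ and $\hat h^Q$ be the vectors of these estimates, indexed by $(i,\omega)$
and computed from the first $m$ draws from $P$ and from $Q$. Denote the remaining draws
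by $Z^a\sim P$ and $Y^a\sim Q$. Let $\omega_i(x)$ be the configuration on $\cN_i$ equal
to $x_j$ for $j<i$ and to $-1$ for $j>i$, and set
\[
\varphi_{i,\omega}(x)=(x_i+1)\,\IND{\omega_i(x)=\omega}\ ,\qquad
\hat b=\frac1m\sum_{a=1}^m\big(\varphi(Y^a)-\varphi(Z^a)\big)\ .
\]
The test rejects when
\begin{equation}\label{eq:test2}
\ip{\hat h^Q-\hat h^P,\hat b}\ge\frac{r^2}4\qquad\text{or}\qquad
|\hat b|^2>\frac{800n}m\ .
\end{equation}

\begin{thm}\label{thm:two}
There is a constant $C_2$, depending only on $\lambda$ and $d$, such that for every
$r\in(0,1]$ the test \eqref{eq:test2} has risk at most $1/10$ as soon as
$m\ge C_2\sqrt n/r^2$.
\end{thm}

The rate is optimal. For fixed $d$, the test takes time linear in the size of the data,
and it needs neither simulation nor partition functions.

\section{Unbounded interactions}\label{sec:unbounded}

One might suspect that the rate $\sqrt k$ holds in every exponential family of dimension
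$k$. It does not, even for Ising models of bounded degree.

\begin{thm}\label{thm:unbounded}
For infinitely many $n$ there are a graph on $n$ vertices with $d\le6$, an Ising model
$P$ on it, and a finite set of Ising models on it at total variation distance at least
$1/3$ from $P$, against which the minimax risk is at least $1/2$ for all $m\le n^{0.51}$.
\end{thm}

Here $k\le4n$. Thus the constants in Theorems~\ref{thm:upper} and~\ref{thm:two} must
depend on $\lambda$.

\section{Discussion}\label{sec:discussion}

We have determined the sample complexity of identity testing for Ising models of bounded
width, on regular graphs and on unknown graphs. We end with the limits of these results.

\emph{Dense and irregular graphs.} We do not know whether the term $d\log n$ in
\eqref{eq:m} can be removed. For $K_n$ it leaves a logarithmic gap when
$r^2\gg1/\log n$. For graphs with vertices of degree much larger than $\sqrt k$, our
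bounds need not match.

\emph{Growing width.} Our proofs give constants that are exponential in $\lambda$, while
the bound of \citet{DDK} is polynomial in $d\beta$. Their bound is therefore better for
very strong couplings. With no restriction on the width, the exponent of $n$ for total
variation on known graphs of bounded degree lies between $0.51$ and $1$.

\emph{Two samples on dense graphs.} Theorem~\ref{thm:two} needs a known graph of bounded
degree. We leave open the two-sample analogue of Corollary~\ref{cor:complete}.

\section{Proofs}\label{sec:proofs}

The constants $c,C>0$ may change from line to line. They are numerical in
Sections~\ref{sec:pf-lower} and~\ref{sec:pf-unbounded}, depend on $\lambda$ in
Sections~\ref{sec:aux} and~\ref{sec:pf-upper}, and depend on $(\lambda,d)$ in
Section~\ref{sec:pf-two}.

\subsection{Deviation inequalities}

Besides the inequalities of Bernstein and Efron--Stein, we use three published results:
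\citet[Theorem 9.21]{OD}, \citet[Section 5.2]{BLM} and \citet[Remark 5.3]{Tro}.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[(a)] Under the uniform law on $\{\pm1\}^n$, a polynomial $g$ of degree at most two
satisfies $\|g\|_s\le(s-1)\|g\|_2$ for all $s\ge2$.
\item[(b)] Let $\sigma$ be uniform on $\{\pm1\}^k$, and let $\sigma^{(l)}$ be $\sigma$
with coordinate $l$ flipped. If $\sum_l(f(\sigma^{(l)})-f(\sigma))^2\le v$ everywhere,
then $\E e^{t(f-\E f)}\le e^{t^2v/4}$ for all $t>0$.
\item[(c)] Let $V_1,\dots,V_m$ be i.i.d.\ in $\R^D$, with $\E V_aV_a^\top=\bI$ and
$|V_a|^2\le L$. Then $\frac1m\sum_aV_aV_a^\top\succeq\frac12\bI$ with probability at
least $1-De^{-m/(8L)}$.
\end{enumerate}
\end{lem}

The next bound is where rare phases are controlled.

\begin{lem}\label{lem:llr}
Let $P,Q$ be positive laws on a finite set and $\ell=\log(Q/P)$. Then
\[
\Var_P\ell+\Var_Q\ell\le(2+\max\ell-\min\ell)\,J(P,Q)\ .
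\]
\end{lem}

\begin{proof}
Pointwise,
$|Q-P|/(Q+P)=(e^{|\ell|}-1)/(e^{|\ell|}+1)\ge|\ell|/(2+|\ell|)$. Hence
$(P+Q)\ell^2\le(2+|\ell|)(Q-P)\ell$. Sum this inequality, and note that
$|\ell|\le\max\ell-\min\ell$ because $\min\ell\le0\le\max\ell$.
\end{proof}

\subsection{Auxiliary results for Ising models}\label{sec:aux}

Let $P=P_{\theta^0}$ and $Q=P_\theta$ belong to $\fI(G,\lambda)$, with local fields
$h_i^0$ and $h_i$. For $X\sim Q$, define the residuals
\[
\xi_i=s_i-\E[s_i\mid X_{-i}]=(X_i-\tanh h_i)\cosh^2h_i^0\ .
\]
The following lemma plays the role of the finite-range covariance of Gaussian residuals
in \citet{ABLV}.

\begin{lem}[Conditional representation]\label{lem:resid}
If each function $W_i$ does not depend on $x_i$, then
\[
\E\Big(\sum_i\xi_iW_i\Big)^2\le C\sum_i\E W_i^2+C\sum_i\sum_{j\ne i}\E(\partial_jW_i)^2\ .
\]
\end{lem}

\begin{proof}
Write $\xi_iW_i=\zeta_iV_i$, where
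\[
\zeta_i=X_ie^{-X_ih_i}\ ,\qquad V_i=\gamma_iW_i\ ,\qquad
\gamma_i=\cosh^2h_i^0/\cosh h_i\ .
\]
The function $\gamma_i$ is bounded and does not depend on $x_i$. It satisfies
$|\partial_j\gamma_i|\le C(|\theta_{ij}|+|\theta^0_{ij}|)$, with the convention that
couplings vanish outside $E$. Therefore
\[
|\partial_jV_i|\le C|\partial_jW_i|+C(|\theta_{ij}|+|\theta^0_{ij}|)\max_{x_j}|W_i|\ .
\]
By \eqref{eq:fe} and the width condition, it suffices to prove the bound with $V_i$ in
place of $W_i$ on the right-hand side.

The diagonal terms $\E\zeta_i^2V_i^2$ are at most $C\,\E V_i^2$. For $i\ne j$, condition
on all the other spins. The pair $(x,y)=(X_i,X_j)$ then has law
$\mathcal Z^{-1}e^{ax+by+\vartheta xy}$, where $\vartheta=\theta_{ij}$, and
$\mathcal Z\ge4$ by Jensen's inequality. Since $h_i=a+\vartheta y$ and
$h_j=b+\vartheta x$,
\[
\zeta_i\zeta_j\,e^{ax+by+\vartheta xy}=xy\,e^{-\vartheta xy}
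=xy\cosh\vartheta-\sinh\vartheta\ .
\]
Write $V_i=A+y\,\partial_jV_i$ and $V_j=B+x\,\partial_iV_j$, with coefficients that
depend on the other spins only. Summing over $x$ and $y$, the conditional expectation of
$\zeta_iV_i\zeta_jV_j$ equals
\[
\frac4{\mathcal Z}\big(\cosh\vartheta\ \partial_jV_i\,\partial_iV_j
-\sinh\vartheta\ AB\big)\ .
\]
By \eqref{eq:fe}, $\E A^2\le C\,\E V_i^2$ and $\E B^2\le C\,\E V_j^2$. Consequently,
\[
|\E\zeta_iV_i\zeta_jV_j|\le C\,\E\big[(\partial_jV_i)^2+(\partial_iV_j)^2\big]
+C|\theta_{ij}|\,\E\big[V_i^2+V_j^2\big]\ .
\]
Sum over $i\ne j$ and use $\sum_j|\theta_{ij}|\le\lambda$.
\end{proof}

\begin{lem}\label{lem:design}
There is $c_0>0$, depending only on $\lambda$, such that
$\bS_i:=\E_QF_iF_i^\top\succeq c_0\bI$ for all $i$.
\end{lem}

\begin{proof}
Let $w=(w_0,w')$, and put $S=\sum_{j\in\cN_i}w_j(X_j-\tanh h_j)$. Lemma~\ref{lem:resid},
with $P$ uniform and constant weights, gives $\E S^2\le C|w'|^2$. Conditioning each term
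on $X_{-j}$,
\[
\E\big[\ip{w,F_i}S\big]=\sum_{j\in\cN_i}w_j^2\,\E\cosh^{-2}h_j\ge c|w'|^2\ .
\]
By the Cauchy--Schwarz inequality, $\E\ip{w,F_i}^2\ge c|w'|^2$. This suffices if
$|w_0|\le2|w'|$. Otherwise
$|\ip{w,F_i}|\ge\sqrt{d_i+1}\,(|w_0|-|w'|)\ge|w_0|/2\ge|w|/\sqrt5$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pf-lower}

Norms are taken in $L^s(P)$, where the coordinates of $\phi$ are orthonormal. Let
$g=\ip{\theta,\phi}$ and $q_\theta=e^g/\E_Pe^g$. For $|\theta|\le1/(8e)$,
Lemma~\ref{lem:known}(a) gives
\[
\|e^g-1-g\|_4\le\sum_{j\ge2}\frac{(4j|\theta|)^j}{j!}\le C|\theta|^2\ ,
\qquad\text{so that}\qquad\|q_\theta-1-g\|_4\le C|\theta|^2\ .
\]
Also $\|g\|_4\le3|\theta|$ and, by H\"older's inequality,
$\|g\|_1\ge\|g\|_2^3/\|g\|_4^2\ge|\theta|/9$. For $|\theta|$ below a numerical constant,
it follows that
\begin{equation}\label{eq:small}
\|q_\theta-1\|_4\le4|\theta|\ ,\qquad\TV(P,P_\theta)\ge|\theta|/20\ .
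\end{equation}

Take $\theta=\alpha\sigma$, with $\sigma$ uniform on $\{\pm1\}^k$ and
$\alpha=20r/\sqrt k$. Then $|\theta|=20r$ and the width is at most
$(d+1)\alpha\le\lambda$. By \eqref{eq:small}, the prior is supported on the alternative.
Fix a density $q'$ in its support, and let $f(\sigma)=\E_P[q_{\alpha\sigma}q']$.

\medskip\noindent\emph{Mean of $f$.} Let $\circ$ be the coordinatewise product. Since
$\phi(x\circ y)=\phi(x)\circ\phi(y)$, we have
$q_{\alpha\sigma}(x)=q_{\alpha\sigma\circ\phi(x)}(1,\dots,1)$. The vector
$\sigma\circ\phi(x)$ is uniform, so the density $\E_\sigma q_{\alpha\sigma}$ is constant,
hence equal to one. Thus $\E f=1$.

\medskip\noindent\emph{Fluctuations of $f$.} Write $q=q_{\alpha\sigma}$ and
$t_l=\tanh(2\alpha\sigma_l)$, so that $|t_l|\le2\alpha\le1/2$. Flipping $\sigma_l$
multiplies $q$ by $1-t_l\phi_l$, up to normalization. Hence
\[
f(\sigma^{(l)})-f(\sigma)
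=-\frac{t_l\,\E_P\big[q\,(q'-f(\sigma))\,\phi_l\big]}{1-t_l\E_P[q\phi_l]}\ .
\]
By \eqref{eq:small}, $|f(\sigma)-1|=|\E_P(q-1)(q'-1)|\le Cr^2$. Bessel's inequality and
\eqref{eq:small} then give
\[
\sum_l\big(f(\sigma^{(l)})-f(\sigma)\big)^2
\le16\alpha^2\|q\|_4^2\,\|q'-f(\sigma)\|_4^2\le Cr^4/k\ .
\]

By Lemma~\ref{lem:known}(b), $\E f^m\le\E e^{m(f-1)}\le\exp(Cm^2r^4/k)$. This is at most
$2$ when $m\le c\sqrt k/r^2$, whatever $q'$. Proposition~\ref{prp:second} completes the
proof. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pf-upper}

Let $Q=P_\theta\in\fI(G,\lambda)$ be the law of the data, possibly equal to
$P=P_{\theta^0}$. We choose $K$ and $\tau\le1$ below, and then take $C_1$ large. Set
\[
\delta_i=\Big(\frac{\theta_i-\theta_i^0}{\sqrt{d_i+1}},\
(\theta_{ij}-\theta_{ij}^0)_{j\in\cN_i}\Big)\ ,\qquad
u_i=h_i-h_i^0=\ip{\delta_i,F_i}\ ,\qquad v_i=\E_Q[s_i\mid X_{-i}]\ .
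\]
Then $|u_i|\le2\lambda$ and $v_i=(\tanh(h_i^0+u_i)-\tanh h_i^0)\cosh^2h_i^0$. As a
function of $u_i$, this vanishes at zero with derivative one. Its derivative lies in
$[c,C]$ and its second derivative is bounded. Hence
\begin{equation}\label{eq:taylor}
|v_i-u_i|\le Cu_i^2\ ,\qquad cu_i^2\le u_iv_i\le Cu_i^2\ .
\end{equation}

Note that $|F_i|^2=2d_i+1$ and $\sum_i|F_i|^2\le4k$. For any prescribed $C'$,
condition \eqref{eq:m} with $C_1$ large implies
\begin{equation}\label{eq:mlog}
m\ge C'd\log(nm)\ .
\end{equation}
Apply Lemma~\ref{lem:known}(c) to $\bS_i^{-1/2}F_i(X^a)$, whose squared norm is at most
$3d/c_0$ by Lemma~\ref{lem:design}. This gives
\begin{equation}\label{eq:chernoff}
\P\big\{\hat\bS_i\not\succeq\tfrac12\bS_i\big\}\le(d+1)e^{-cm/d}\le\frac1{100nm}\ .
\end{equation}
So the event $\mathcal G$ that $\hat\bS_i\succeq\frac12\bS_i$ for all $i$ has probability
at least $0.99$. On $\mathcal G$ every $\hat\bS_i$ is regular, and
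$\frac1m\sum_au_i(X^a)W_{ia}=\ip{\delta_i,\hat b_i}$ exactly. Since
$s_i=u_i+(v_i-u_i)+\xi_i$, on $\mathcal G$ we have
\[
T=\underbrace{\sum_i\ip{\delta_i,\hat b_i}}_{\rm(I)}
+\underbrace{\frac1m\sum_{i,a}(v_i-u_i)(X^a)\,W_{ia}}_{\rm(II)}
+\underbrace{\frac1m\sum_{i,a}\xi_i(X^a)\,W_{ia}}_{\rm(III)}\ .
\]
The following lemma is proved at the end of this subsection.

\begin{lem}\label{lem:III}
Under \eqref{eq:m},
$\E\big[{\rm(III)}^2\mid\hat b_1,\dots,\hat b_n\big]\le\frac Cm\sum_i|\hat b_i|^2$.
\end{lem}

By Chebyshev's inequality, under either hypothesis,
\begin{equation}\label{eq:III}
\P\Big\{|{\rm(III)}|\ge\frac{r^2}4\ ,\ \sum_i|\hat b_i|^2\le\frac{Kk}m\Big\}
\le\frac{CKk}{m^2r^4}\le0.01\ .
\end{equation}

\medskip\noindent\textbf{Under the null hypothesis.} Here $u_i=v_i=0$, so
$T={\rm(III)}$. The first term of $\psi_i$ is antisymmetric in $(y,z)$, and the second
has mean $\E v_iF_i=0$. Thus $\psi_i(Y,Z)$ is centered, and
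$\E\sum_i|\hat b_i|^2\le Ck/m$. We fix $K$ so that the second condition in
\eqref{eq:test} holds with probability at most $0.01$.

For the third condition, fix $X^1,\dots,X^m$ in $\mathcal G$ and let $w=\bM_iF_i(X^a)$.
Then $|w|\le C\sqrt d$, and
\[
w^\top\bS_iw\le2w^\top\hat\bS_iw=2F_i(X^a)^\top\bM_iF_i(X^a)\le Cd\ .
\]
Now $W_{ia}$ is the average of $m$ independent copies of $\ip{w,\psi_i(Y,Z)}$, and
\[
|\ip{w,\psi_i(Y,Z)}|\le C|\ip{w,F_i(Y)}|+C|\ip{w,F_i(Z)}|\ .
\]
These variables are therefore centered, bounded by $Cd$, and of variance at most $Cd$.
Bernstein's inequality gives $|W_{ia}|\le\tau$ except with probability
$2e^{-cm\tau^2/d}$. By \eqref{eq:mlog}, a union bound over the $nm$ pairs costs at most
$0.01$. Together with $\mathcal G$ and \eqref{eq:III}, the type I error is at most
$0.04$.

\medskip\noindent\textbf{Under the alternative hypothesis.} Define
\[
\Delta=J(P,Q)+\E_Q\sum_iu_iv_i\ \ge\ r^2\ .
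\]
By \eqref{eq:taylor}, Lemma~\ref{lem:design} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sizes}
c_0\sum_i|\delta_i|^2\le\E_Q\sum_iu_i^2\le C\Delta\ ,\qquad
\max_x\sum_i|u_i(x)|\le\sum_i|\delta_i||F_i|\le C\sqrt{k\Delta}\ .
\end{equation}

\emph{Control of} (I). Up to a constant, $\ell=\log(Q/P)$ is a quadratic polynomial with
partial derivatives $u_i$. The trapezoid rule is exact for it:
\[
\ell(y)-\ell(z)=\tfrac12\sum_i(y_i-z_i)\big(u_i(y)+u_i(z)\big)\ .
\]
It follows that (I) is the average of $m$ independent copies of
\[
\ell(Y)-\ell(Z)+\sum_i(u_iv_i)(Y)+\sum_i(u_i\xi_i)(Y)\ ,
\]
which has mean $\Delta$. We bound the variance term by term. The trapezoid rule and
\eqref{eq:sizes} give $\max\ell-\min\ell\le C\sqrt{k\Delta}$. By Lemma~\ref{lem:llr},
$\ell(Y)-\ell(Z)$ has variance at most $C\Delta(1+\sqrt{k\Delta})$. The sum
$\sum_iu_iv_i$ is nonnegative, has mean at most $\Delta$, and is bounded by
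$C\sum_i|u_i|\le C\sqrt{k\Delta}$. Its second moment is thus at most
$C\Delta\sqrt{k\Delta}$. Finally, Lemma~\ref{lem:resid} and \eqref{eq:sizes} give
\[
\E\Big(\sum_iu_i\xi_i\Big)^2\le C\,\E\sum_iu_i^2+C\sum_i|\delta_i|^2\le C\Delta\ .
\]
Since $\Delta\ge r^2$ and $r\le1$, Chebyshev's inequality yields
\[
\P\Big\{{\rm(I)}<\frac34\Delta\Big\}\le\frac{C(1+\sqrt{k\Delta})}{m\Delta}
\le\frac{C\sqrt k}{mr^2}\le0.01\ .
\]

\emph{Control of} (II). By \eqref{eq:sizes} and Markov's inequality,
$\frac1m\sum_{i,a}u_i(X^a)^2\le C\Delta$ with probability at least $0.99$. On this event,
if $\max_{i,a}|W_{ia}|\le\tau$, then \eqref{eq:taylor} gives
$|{\rm(II)}|\le C\tau\Delta$. We fix $\tau$ so that $C\tau\le1/4$.

Hence, outside an event of probability $0.04$, either one of the last two conditions in
\eqref{eq:test} holds, or
\[
T\ge\tfrac34\Delta-\tfrac14\Delta-\tfrac14r^2\ge\tfrac14r^2\ .
\]
In both cases the test rejects. The risk is at most $0.08$. \qed

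\subsubsection{Proof of Lemma \ref{lem:III}}

The vectors $\hat b_i$ are independent of $X^1,\dots,X^m$, so we treat them as fixed. The
array $(X_i^a)$ is an Ising model of width at most $\lambda$ on $m$ disjoint copies of
$G$. The vector $W_i=(W_{ia})_a\in\R^m$ depends only on the spins $X_j^a$ with
$j\in\cN_i$. By Lemma~\ref{lem:resid}, it suffices to show that for each $i$,
\begin{equation}\label{eq:goal}
\E|W_i|^2+\sum_{j\in\cN_i}\sum_{a=1}^m\E|\partial_{(j,a)}W_i|^2\le Cm|\hat b_i|^2\ .
\end{equation}
Drop the index $i$ and write $b=\hat b_i$. Let $\bF$ be the matrix with rows $F_i(X^a)$,
and let $w=\bM b$, so that $W=\bF w$. We always have $|w|\le C|b|$ and
$|W|^2=m\,b^\top\bM b\le Cm|b|^2$. This bounds the first term in \eqref{eq:goal}.

Flipping $X_j^a$ replaces $\bF$ by $\bF'=\bF\pm2\be_a\be_j^\top$, and $W$ by some $W'$.
Suppose first that both Gram matrices are regular, so that
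$\bF^\top W=\bF'^\top W'=mb$. Let $\bPi'$ be the orthogonal projection onto the column
space of $\bF'$, which contains $W'$. Then
\[
(\bI-\bPi')(W'-W)=\pm2w_j(\bI-\bPi')\be_a\ ,\qquad
\bF'^\top(W'-W)=\mp2W_a\be_j\ .
\]
Because $\bF'^\top\bF'\succeq\frac{c_0m}2\bI$, the second identity gives
$|\bPi'(W'-W)|^2\le CW_a^2/m$. Therefore
\[
|W'-W|^2\le4w_j^2+CW_a^2/m\ .
\]
The sum of the right-hand side over $(j,a)$ is at most
$4m|w|^2+Cd|W|^2/m\le Cm|b|^2$, as $d\le m$.

By \eqref{eq:chernoff} and \eqref{eq:fe}, the probability that at least one of the two
Gram matrices is not regular is at most $C/(nm)$. In that case we use
$|W'-W|^2\le Cm|b|^2$. There are at most $nm$ pairs $(j,a)$, so these events contribute
at most $Cm|b|^2$ in total. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:pf-two}

Partition the vertices into $d+1$ independent sets. Under any law in $\fM(G,\lambda)$,
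the spins in one of these sets are independent given the spins outside it. Moreover,
every configuration on $\cN_i$ has probability at least $p_\lambda^d$.

\begin{lem}\label{lem:counts}
Let $\hat h$ be computed from $m\ge\sqrt n$ draws from a law in $\fM(G,\lambda)$ with
local fields $h$. For every fixed vector $b$, we have
$\E\ip{\hat h-h,b}^2\le C|b|^2/m$.
\end{lem}

\begin{proof}
Let $B$ be binomial with parameters $(N,p)$, where $p\in[p_\lambda,1-p_\lambda]$, and put
$D=H(B)-H(N-B)$. From $H(j)=\int_0^1(1-(1-t)^j)\,dt/t$ we obtain
\[
\E D=\int_{1-p}^p\frac{1-(1-s)^N}s\,ds\ ,\qquad\text{so that}\qquad
\Big|\E D-\log\frac p{1-p}\Big|\le2\lambda(1-p_\lambda)^N\ .
\]
Changing one trial changes $D$ by $(B'+1)^{-1}+(N-B')^{-1}$, where $B'$ counts the
successes among the other $N-1$ trials. We have
\[
\E(B'+1)^{-2}\le2\,\E\frac1{(B'+1)(B'+2)}\le\frac2{p^2N(N+1)}\ ,
\]
and similarly for $N-B'$. The Efron--Stein inequality gives $\Var D\le C/(N+1)$. Both
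bounds also hold for $N=0$.

By the triangle inequality, we may assume that $b$ is supported on the pairs $(i,\omega)$
with $i$ in one independent set $I$. Condition on the spins outside $I$ in all $m$ draws.
The totals $N_{i,\omega}=N^+_{i,\omega}+N^-_{i,\omega}$ are then fixed, and the
$N^+_{i,\omega}$, $i\in I$, are independent binomials with log-odds $2h_i(\omega)$. The
conditional second moment of $\ip{\hat h-h,b}$ is thus at most
\[
C\sum_{i,\omega}\frac{b_{i,\omega}^2}{N_{i,\omega}+1}
+C|b|^2\sum_{i,\omega}(1-p_\lambda)^{N_{i,\omega}}\ .
\]
Each $N_{i,\omega}$ is binomial with $m$ trials and success probability at least
$p_\lambda^d$. The expectation of the display is therefore at most
$C|b|^2(1/m+ne^{-cm})$. Finally, $ne^{-cm}\le m^2e^{-cm}\le C/m$.
\end{proof}

Let $u=h^Q-h^P$ and $\ell=\log(Q/P)$. Moving from $(-1,\dots,-1)$ to $x$ one coordinate
at a time shows that $\ell(x)=\ip{u,\varphi(x)}+{\rm const}$. Note that
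$|\varphi|^2\le4n$. The statistic in \eqref{eq:test2} equals $\ip{u,\hat b}+\eta$, where
\[
\eta=\ip{\hat h^Q-h^Q,\hat b}-\ip{\hat h^P-h^P,\hat b}\ .
\]
Since $\hat b$ is independent of $(\hat h^P,\hat h^Q)$, Lemma~\ref{lem:counts} gives, for
$C_2$ large,
\begin{equation}\label{eq:eta}
\P\big\{|\eta|\ge r^2/4\ ,\ |\hat b|^2\le800n/m\big\}\le\frac{Cn}{m^2r^4}\le0.01\ .
\end{equation}

\medskip\noindent\textbf{Under the null hypothesis.} Here $u=0$, and $\hat b$ is centered
with $\E|\hat b|^2\le8n/m$. By Markov's inequality and \eqref{eq:eta}, the type I error
is at most $0.02$.

\medskip\noindent\textbf{Under the alternative hypothesis.} Write $J=J(P,Q)$. For an
independent set $I$, the chain rule and Pinsker's inequality give
\[
\KL(Q\|P)\ge\sum_{i\in I}\E_Q\KL\big(Q(X_i\mid X_{\cN_i})\,\|\,P(X_i\mid X_{\cN_i})\big)
\ge c\sum_{i\in I}\sum_\omega u_i(\omega)^2\ .
\]
Summing over the $d+1$ sets, we get $|u|^2\le CJ$. Hence
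$\max\ell-\min\ell\le4\sqrt n\,|u|\le C\sqrt{nJ}$. The variable
$\ip{u,\hat b}=\frac1m\sum_a(\ell(Y^a)-\ell(Z^a))$ has mean $J$. By Lemma~\ref{lem:llr},
its variance is at most $CJ(1+\sqrt{nJ})/m$. Therefore
\[
\P\big\{\ip{u,\hat b}<J/2\big\}\le\frac{C\sqrt n}{mr^2}\le0.01\ .
\]
With \eqref{eq:eta}, the type II error is at most $0.02$. \qed

\subsection{Proof of Theorem \ref{thm:unbounded}}\label{sec:pf-unbounded}

We build a hard testing problem, place it on the boundary of an exponential family of
small dimension, and realize that family with spins.

\medskip\noindent\emph{A hard problem.} Let $t\ge1$, $N=8^t$ and $\Omega=\{0,1\}^{3t}$.
For $x,y\in\Omega$, put $\chi_y(x)=(-1)^{x\cdot y}$. Let $\bar P$ be uniform on the pairs
$(l,x)\in\Omega^2$. For each $l$, draw independently a uniform nonzero $y_l\in\Omega$ and
a uniform sign $\sigma_l$. Let $\bar Q$ have density
\[
q(l,x)=1+\sigma_l\chi_{y_l}(x)\ .
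\]
Then $\TV(\bar P,\bar Q)=1/2$. For two independent draws from this prior,
\[
\E_{\bar P}\,qq'=1+\frac1N\sum_l\sigma_l\sigma_l'\,\IND{y_l=y_l'}\ .
\]
For $m=N/2$, it follows that
\[
\E\big[(\E_{\bar P}\,qq')^m\big]\le\Big(1+\frac{\cosh(1/2)-1}{N-1}\Big)^N\le e^{1/2}\ .
\]
By Proposition~\ref{prp:second}, the Bayes risk is at least $0.59$.

\medskip\noindent\emph{A small exponential family.} On $\{0,1\}^3$, let
$A(x)=(-1)^{x_3}$ and $B(x)=(-1)^{x_1x_2}$. For $y\in\{0,1\}^3$, the map $(A,B\chi_y)$
takes all four values in $\{\pm1\}^2$, because $x_1x_2+y_1x_1+y_2x_2$ is not constant
modulo~$2$. Let $w_y(x)>0$ be the reciprocal of the number of points at which this map
takes the same value as at $x$. Then $w_y\perp A$ and $w_y\chi_y\perp B$ in $\R^8$. Each
of $A^\perp$ and $B^\perp$ has dimension $7$, and has a basis with entries in
$\{0,\pm1\}$.

For $x,y\in\Omega$, let $w_y(x)$ be the product of these weights over the $t$ blocks of
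three bits. Then $w_y\in(A^\perp)^{\otimes t}$ and $w_y\chi_y\in(B^\perp)^{\otimes t}$.
The function
\[
\Gamma(l,x)=w_{y_l}(x)\big(1-\sigma_l\chi_{y_l}(x)\big)
\]
is nonnegative and vanishes exactly on the support of $\bar Q$. So the law proportional
to $e^{-M\Gamma}\bar P$ converges to $\bar Q$ as $M\to\infty$. Whatever
$(y_l,\sigma_l)_l$, the function $\Gamma$ lies in the span of a fixed set of
$2\cdot7^tN=2\cdot56^t$ features. Each feature is the indicator of one value of $l$,
times a product of $t$ functions of three bits with values in $\{0,\pm1\}$.

\medskip\noindent\emph{Realization with spins.} The positive and negative parts of a
feature are computed from $(l,x)$ by $O(t)$ Boolean gates. All of them are thus computed
by one circuit with $n\le Ct\,56^t$ inputs and gates, of types AND, NOT and COPY, in
which each value feeds at most two gates. Attach a $\{0,1\}$ variable to each input and
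each gate. Give a gate with output $z$ and inputs $a,b$ the penalty
\[
ab-2z(a+b)+3z\ ,\qquad(z+a-1)^2\ ,\qquad\text{or}\qquad(z-a)^2\ ,
\]
according to its type. Each penalty is quadratic and nonnegative, and vanishes exactly
when the gate is evaluated correctly. Let $\Psi$ be the sum of the penalties. Its
interaction graph has degree at most $6$, since a variable takes part in at most three
gates. On $\{\Psi=0\}$, which is in bijection with $\Omega^2$, the function $\Gamma$
coincides with a linear combination $\tilde\Gamma$ of the output variables.

After recoding to $\pm1$ spins, $P\propto e^{-\beta\Psi}$ and
$Q\propto e^{-\beta\Psi-M\tilde\Gamma}$ are Ising models on this graph. As
$\beta\to\infty$ and then $M\to\infty$, they converge to $\bar P$ and $\bar Q$. The prior
has finite support, and the Bayes risk is continuous in the laws. So for suitable finite
$M$ and $\beta$, all the distances are at least $1/3$, and the risk with $N/2$
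observations is at least $1/2$. Since $56^{0.51}<8$, we have $n^{0.51}\le N/2$ for large
$t$. \qed

\subsection{Proof of Corollaries \ref{cor:regular} and \ref{cor:complete}}

For a $d$-regular graph, $k=n(1+d/2)$ lies between $nd/2$ and $3nd/2$. Since $n\ge d+1$,
we also have $k\ge(d+1)^2/2$. The condition $20r(d+1)\le\lambda\sqrt k$ therefore holds
when $r\le\lambda/29$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the two bounds of
Corollary~\ref{cor:regular}, and $d\log n\le\sqrt{nd}$ when $d\le n/\log^2n$.
Corollary~\ref{cor:complete} is the case $d=n-1$. \qed

\end{document}
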